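\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rees}{\mathcal R}
\newcommand{\Neg}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\ord}{ord}
\title{Hilbert functions of pseudo-symmetric numerical semigroups\\[2pt]
with four minimal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every pseudo-symmetric numerical semigroup with four minimal generators has
a non-decreasing Hilbert function. We first prove a criterion, valid in every
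embedding dimension, for semigroups whose relation lattice is spanned by the
rows of a directed Laplacian matrix. Under a height condition on the shorter
sides of these relations, the numerator of the Hilbert series is a generating
function for spanning trees plus a polynomial with nonnegative coefficients.
For a pseudo-symmetric semigroup with four generators, the condition fails
only when one variable divides all four shorter sides. In that case we compare
consecutive values of the Hilbert function by counting monomials in a plane.
\end{abstract}

\section{The monotonicity question}\label{sec:main}
Let \(S\) be a numerical semigroup with minimal generators \(n_1,\ldots,n_e\),
where \(e\ge2\). Give the variable \(x_i\) weight \(n_i\). A
\emph{factorization} of \(s\in S\) is a monomial of weight \(s\). The
\emph{length} \(|p|\) of a monomial \(p\) is its ordinary degree, and
\(\ord(s)\) is the greatest length of a factorization of \(s\). The Hilbert
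function of the local ring \((\Q[[S]],\mathfrak m)\) and its numerator are
\[
 H(n)=\dim\mathfrak m^n/\mathfrak m^{n+1}=\#\{s\in S:\ord(s)=n\},
 \qquad h_S(q)=(1-q)\sum_{n\ge0}H(n)q^n .
\]
Thus \(H\) is non-decreasing exactly when \(h_S\) has nonnegative
coefficients. The semigroup is \emph{pseudo-symmetric} if its largest gap
\(f\) is even and \(f/2\) is the only integer \(u\) for which neither \(u\)
nor \(f-u\) lies in \(S\).

\begin{theorem}\label{thm:main}
The Hilbert function of a pseudo-symmetric numerical semigroup with four
minimal generators is non-decreasing.
\end{theorem}

Sally conjectured that a one-dimensional Cohen--Macaulay local ring of small
embedding dimension has a non-decreasing Hilbert function. Elias proved this
in embedding dimension three \cite{Elias}, and Herzog and Waldi found a
numerical semigroup with ten generators for which it fails \cite{HW}. The
question for numerical semigroups with four to nine generators is recorded as
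open in \cite{SS,Sahin}. For pseudo-symmetric semigroups with four
generators, M.~\c{S}ahin and N.~\c{S}ahin characterized the Cohen--Macaulay
tangent cones \cite{SS}, for which monotonicity is automatic. N.~\c{S}ahin
then proved monotonicity when \(n_1<n_2<n_3<n_4\) in Komeda's numbering, by
computing the Hilbert series explicitly \cite{Sahin}. Theorem~\ref{thm:main}
places no condition on the ordering or on the tangent cone.

The proof does not compute the tangent cone. Theorem~\ref{thm:laplace}, which
holds for any number of generators, covers every ordering in which Komeda's
\(n_1\) is not the largest generator. Sections~\ref{sec:fronts} and
\ref{sec:plane} treat what remains. We do not settle the question for all
semigroups with four generators. Section~\ref{sec:further} lists the other
ones that the method reaches.

\section{Laplacian relations and the Rees algebra}\label{sec:rees}
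Let \(\Lambda=\{\lambda\in\Z^e:\sum\lambda_in_i=0\}\), write
\(|\lambda|=\sum\lambda_i\), and let \(\varepsilon_1,\ldots,\varepsilon_e\)
be the standard basis. We call \(S\) \emph{Laplacian} if \(\Lambda\) is
generated by vectors
\begin{equation}\label{eq:laplace}
 v_i=d_i\varepsilon_i-\sum_j a_{ij}\varepsilon_j\quad(1\le i\le e),
 \qquad a_{ij}\in\Z_{\ge0},\quad a_{ii}=0,\quad d_j=\sum_i a_{ij}.
\end{equation}
Assume this until the end of Section~\ref{sec:trees}. Since \(\sum v_i=0\),
the map \(k\mapsto\sum k_iv_i\) identifies \(\Z^e/\Z\one\) with \(\Lambda\).
For \(I\subset[e]=\{1,\ldots,e\}\) put \(v(I)=\sum_{i\in I}v_i\). Call the
index \(i\) \emph{long} if \(|v_i|>0\). The shorter side of relation \(i\) is
\[
 m_i=\prod_jx_j^{a_{ij}}\ \text{ if \(i\) is long},\qquad
 m_i=x_i^{d_i}\ \text{ otherwise}.
\]
The index of the smallest generator is long, and that of the largest is not.

We perturb the vector \((|v_1|,\ldots,|v_e|)\) to a real vector \(\theta\)
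with coordinate sum zero, and write \(\theta(I)=\sum_{i\in I}\theta_i\).
Since a long index exists, we can arrange that \(\theta_i<0\) whenever \(i\)
is not long. We also require that \(\theta(I)\ne0\) for
\(\varnothing\ne I\subsetneq[e]\), and that \(\theta(I)\) has the sign of
\(|v(I)|\) when the latter is nonzero. Regard \(\theta\) as the linear
function on \(\Lambda\) taking \(v_i\) to \(\theta_i\).

Let \(P=\Q[x_1,\ldots,x_e,t]\), bigraded by weight and \emph{level}, with
\(x_i\) of bidegree \((n_i,1)\) and \(t\) of bidegree \((0,-1)\). Twice the
weight minus the level is a positive grading. The extended Rees algebra
\(\Rees\) is the quotient of \(P\) that identifies monomials of equal
bidegree. It is a two-dimensional domain, with one basis element for each
pair \((s,n)\) with \(s\in S\) and \(n\le\ord(s)\).

For a finitely generated bigraded \(P\)-module \(M\), let \(K_M(q)\) be the
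alternating sum of \(q^{\text{level}}\) over the basis elements of a finite
bigraded free resolution. This is additive in exact sequences. If a power of
\(t\) kills \(M\), then \(M\) is finite over \(\Q[x]=\Q[x_1,\ldots,x_e]\), and
its Hilbert series by level is \(K_M(q)/\bigl((1-q)^e(1-q^{-1})\bigr)\).
Applying this to \(\Rees/t\Rees\) gives
\begin{equation}\label{eq:K}
 K_\Rees(q)=(1-q)^{e-1}h_S(q).
\end{equation}

Let \(\Sigma\) be the triangulation of \(\R^e/\R\one\) cut out by the
hyperplanes \(k_i-k_j\in\Z\). Its vertex set is \(\Lambda\), and its
simplices are the images of the chains
\(k^0\le k^1\le\cdots\le k^r\le k^0+\one\) in \(\Z^e\). Label the vertex
\(\lambda\) by the Laurent monomial \(x^\lambda t^{|\lambda|}\), and label a
simplex by the least common multiple of its vertex labels. The construction
of Bayer and Sturmfels \cite{BS} gives a bigraded complex \(F\) of free
\(P\)-modules, of length \(e-1\). Its basis elements are the
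\(\Lambda\)-orbits of simplices. Its differential is the simplicial boundary,
with each face multiplied by the quotient of the two labels. At \(t=1\) this
is the resolution studied by Manjunath and Sturmfels \cite{MS} and, for
directed graphs, by O'Carroll and Planas-Vilanova \cite{OP}.

Given a bidegree \((s,n)\), choose \(u\in\Z^e\) with \(\sum u_in_i=s\). The
part of \(F\) in this bidegree is the chain complex of the finite subcomplex
of \(\Sigma\) induced on
\begin{equation}\label{eq:strand}
 \{\lambda\in\Lambda:\ \lambda\le u,\ \ |\lambda|\le|u|-n\}.
\end{equation}
The ring \(M=H_0(F)\) is a quotient of \(P\) that maps onto \(\Rees\).

\begin{lemma}\label{lem:invert}
The complex \(F[t^{-1}]\) is a resolution of \(\Rees[t^{-1}]\).
\end{lemma}
\begin{proof}
Inverting \(t\) removes the second inequality in \eqref{eq:strand}. The
remaining set is nonempty exactly when \(s\in S\), and we must show that the
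induced subcomplex is then contractible. Its vertices lift to the set of
\(k\in\Z^e\) with \(d_jk_j-\sum_ia_{ij}k_i\le u_j\) for all \(j\). This set is
closed under translation by \(\pm\one\) and under coordinatewise maximum.

Fix a member \(p\), and represent every vertex by the lift with
\(\max_j(k_j-p_j)=0\). All lifts of the vertices of a simplex are comparable,
so the chosen ones form a chain \(k^0\le\cdots\le k^r\le k^0+\one\). For
\(m\ge0\) put \(\phi_m(k)=\max(k,p-m\one)\). For each \(i\),
\[
 \phi_{m+1}(k^0)\le\cdots\le\phi_{m+1}(k^i)\le\phi_m(k^i)\le\cdots
 \le\phi_m(k^r)\le\phi_{m+1}(k^0)+\one .
\]
These chains are simplices of the subcomplex, so the usual triangulation of a
prism gives a homotopy from \(\phi_{m+1}\) to \(\phi_m\). The map \(\phi_0\)
is constant, and \(\phi_m\) is the identity for large \(m\).
\end{proof}

We shall use the conical contraction of a finite poset \cite[\S1.5]{Quillen}.
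If an order-preserving self-map \(\phi\) and an element \(I_0\) satisfy
\(I\le\phi(I)\ge I_0\) for all \(I\), or \(I\ge\phi(I)\le I_0\) for all
\(I\), then the order complex is contractible.

Each simplex of \(\Sigma\) has a unique vertex where \(\theta\) is largest,
which we call its top. The top also maximizes \(|\lambda|\). Translating it
to \(0\) identifies the orbits of simplices with the chains, including the
empty one, in the poset
\[
 \Neg=\{I\subset[e]:\theta(I)<0\}.
\]
The chain \(I_1\subsetneq\cdots\subsetneq I_r\) stands for the simplex
\(\{0,v(I_1),\ldots,v(I_r)\}\). Its label does not involve \(t\). It is the
least common multiple, over the members \(I\) of the chain, of the monomials
\begin{equation}\label{eq:label}
 \prod_{j\in I}\ \prod_{i\notin I}x_j^{a_{ij}} .
\end{equation}

\begin{lemma}\label{lem:cover}
If \((m_1,\ldots,m_e)\) has height at least \(e-2\), then \(F\) is a free
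resolution of \(M\), and \(M\) is Cohen--Macaulay of dimension two.
\end{lemma}
\begin{proof}
In each bidegree, filter \(F/tF\) by the value of \(\theta\) at the top of a
simplex. The associated graded differential keeps only the faces containing
the top. The result is the same bidegree of a complex \(D\) of free
\(\Q[x]\)-modules, namely the augmented chain complex of \(\Neg\) with the
labels \eqref{eq:label}. Hence the homology of \(F/tF\) is no larger than
that of \(D\) in any bidegree.

We claim that \(D[m_i^{-1}]\) is exact for every \(i\). Each nonzero
multigraded part of it is the augmented chain complex of a subposet of
\(\Neg\). This subposet is defined by nonnegative upper bounds on the
exponents in \eqref{eq:label} of the variables not dividing \(m_i\). If \(i\)
is not long, it contains \(\{i\}\) and is stable under
\(I\mapsto I\cup\{i\}\). If \(i\) is long, it contains \([e]\setminus\{i\}\)
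and is stable under \(I\mapsto I\setminus\{i\}\). Both maps are conical
contractions, which proves the claim.

The homology of \(D\) therefore has Krull dimension at most two. Comparing
Hilbert functions gives the same bound for \(F/tF\). At a prime containing
\(t\), exactness of \(F/tF\) implies exactness of \(F\) by Nakayama's lemma.
Together with Lemma~\ref{lem:invert}, this shows that \(F\) is exact at every
prime of height less than \(e-1\). A free complex of length \(e-1\) with this
property has no higher homology, by the acyclicity lemma
\cite[Lemme~1.8]{PS}. Thus \(M\) has dimension two and projective dimension
at most \(e-1\) over a polynomial ring in \(e+1\) variables.
\end{proof}

\section{Counting spanning trees}\label{sec:trees}
Form the directed graph on \([e]\) with \(a_{ij}\) arrows from \(i\) to
\(j\). To an arrow \(\alpha\colon i\to j\) attach
\(\partial\alpha=\varepsilon_i-\varepsilon_j\). A \emph{flow} is an
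expression \(\theta=\sum c_\alpha\,\partial\alpha\) with all
\(c_\alpha\ge0\). Call a set \(E\) of arrows \emph{feasible} if some flow is
supported in \(E\). This happens exactly when every \(I\in\Neg\) is entered
by an arrow of \(E\). Necessity is clear. If \(E\) is not feasible, Farkas'
lemma gives \(y\in\R^e\) with \(y\cdot\partial\alpha\ge0\) on \(E\) and
\(y\cdot\theta<0\). No upper level set of \(y\) is entered by \(E\), and one
of them lies in \(\Neg\).

Give the arrows positive costs that are linearly independent over \(\Q\). Let
\(T\) be a feasible spanning tree and let \(\alpha\notin T\). Write
\(\partial\alpha=\sum_{\beta\in T}r_\beta\,\partial\beta\). The
\emph{reduced cost}
\(\operatorname{cost}(\alpha)-\sum r_\beta\operatorname{cost}(\beta)\) is
nonzero. Let \(\iota(T)\) be the number of arrows for which it is negative.

The next lemma is a form of Reineke's Harder--Narasimhan formula
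\cite{Reineke} for the dimension vector \((1,\ldots,1)\), whose moduli spaces
are the toric quiver varieties of Hille \cite{Hille}. We give a direct proof.

\begin{lemma}\label{lem:trees}
Under the hypothesis of Lemma~\ref{lem:cover},
\[
 K_M(q)=(1-q)^{e-1}\sum_Tq^{\iota(T)},
\]
where \(T\) runs over the feasible spanning trees.
\end{lemma}
\begin{proof}
Take \(0<q<1\), and let \(E\) contain each arrow independently with
probability \(1-q\). By \eqref{eq:label}, the level of a chain in \(\Neg\) is
the number of arrows entering at least one of its members. So
\(q^{\text{level}}\) is the probability that the chain lies in the subposet
\(\Neg_E\) of sets not entered by \(E\). Hence \(K_M(q)\) is the expected
value of \(\sum(-1)^r\), taken over the chains
\(I_1\subsetneq\cdots\subsetneq I_r\) in \(\Neg_E\).

If \(E\) is feasible, then \(\Neg_E\) is empty and the sum is \(1\).
Otherwise choose \(I_0\in\Neg_E\) with \(\theta(I_0)\) least. The sets not
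entered by \(E\) are closed under union and intersection, and for
\(I\in\Neg_E\) we have
\[
 \theta(I\cap I_0)=\theta(I)+\theta(I_0)-\theta(I\cup I_0)\le\theta(I)<0 .
\]
Thus \(I\mapsto I\cap I_0\) is a conical contraction and the sum is \(0\). It
follows that \(K_M(q)\) is the probability that \(E\) is feasible.

A feasible set supports a cheapest flow whose support is a forest. The
support of every flow connects \([e]\), because \(\theta(I)\ne0\) for proper
nonempty \(I\). So this forest is a spanning tree, and the flow on a feasible
tree is positive on every edge. The cost of any flow exceeds that of the flow
on \(T\) by the sum, over \(\alpha\notin T\), of \(c_\alpha\) times the
reduced cost. Therefore a feasible tree \(T\subset E\) is cheapest in \(E\)
exactly when \(E\) has no arrow of negative reduced cost, and it is then the
only cheapest one. This event has probability \((1-q)^{e-1}q^{\iota(T)}\).
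\end{proof}

\begin{theorem}\label{thm:laplace}
Let \(S\) be a Laplacian numerical semigroup with \(e\) minimal generators.
If \((m_1,\ldots,m_e)\) has height at least \(e-2\), then
\[
 h_S(q)-\sum_Tq^{\iota(T)}
\]
has nonnegative coefficients. In particular \(H\) is non-decreasing.
\end{theorem}
\begin{proof}
Let \(N\) be the kernel of \(M\to\Rees\). A power of \(t\) kills \(N\) by
Lemma~\ref{lem:invert}. Since \(M\) has depth two and the domain \(\Rees\)
has positive depth, \(N\) is zero or Cohen--Macaulay of dimension two over
\(\Q[x]\). Reducing modulo two general linear forms shows that its Hilbert
series by level is \(p(q)/(1-q)^2\), where \(p\) is a Laurent polynomial with
nonnegative coefficients. Hence
\[
 K_N(q)=(1-q^{-1})(1-q)^{e-2}p(q)=-q^{-1}(1-q)^{e-1}p(q).
\]
Now \(K_\Rees=K_M-K_N\), so \eqref{eq:K} and Lemma~\ref{lem:trees} give
\(h_S(q)=\sum_Tq^{\iota(T)}+q^{-1}p(q)\).
\end{proof}

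\section{Births and fronts}\label{sec:fronts}
From here through Section~\ref{sec:plane}, \(S\) is pseudo-symmetric with
four minimal generators. By Komeda's theorem \cite{Komeda}, recalled in
\cite{BFS,SS}, the variables can be named \((x_1,x_2,x_3,x_4)=(w,x,y,z)\) so
that the defining ideal is generated by the following five relations. Here
\(a,b\ge1\) and \(A,B,C\ge2\).
\begin{equation}\label{eq:rels}
\begin{array}{c@{\qquad}ll}
\toprule
i&\multicolumn{2}{c}{\text{Sides of relation }i}\\
\midrule
1& w^{a+b+1} & yz^{C-1}\\
2& x^{A} & w^{a}z\\
3& y^{B} & w^{b}x\\
4& z^{C} & wx^{A-1}y^{B-1}\\
5& w^{a+1}y^{B-1} & xz^{C-1}\\
\bottomrule
\end{array}
\end{equation}
The exponent vectors of the first four rows have the form
\eqref{eq:laplace}, and that of the fifth is \(v_1+v_3\). So \(S\) is
Laplacian. Theorem~\ref{thm:laplace} applies unless one variable divides all
of \(m_1,\ldots,m_4\). The variables \(x,y,z\) are absent from rows 1, 2, 3,
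respectively. The common variable can thus only be \(w\), and the indices
\(2,3,4\) are then long. We assume from now on that this happens, that is,
\begin{equation}\label{eq:hard}
 A\ge a+2,\qquad B\ge b+2,\qquad C\ge A+B .
\end{equation}
Then \(w\) has the largest weight. The Laurent monomials of weight zero form
the group generated by
\[
 \xi=\frac{w^az}{x^A},\qquad \eta=\frac{w^bx}{y^B},\qquad
 \nu=\frac{z^C}{wx^{A-1}y^{B-1}} .
\]
The degree of \(\nu\) is \(g=C-A-B+1\ge1\).

Call a monomial \emph{standard} if it is the lexicographically largest among
the longest factorizations of its weight. Divisors of standard monomials are
standard. For a monomial \(p\), let \(\ell(p)\) be the greatest length of a
monomial that has the weight of \(p\) and is divisible by \(z\), or
\(-\infty\) if there is none. Fix \(n\ge1\). A \emph{birth} is a standard
monomial with \(|p|=n>\ell(p)\), and a \emph{front} is a standard monomial
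with \(|p|>n=\ell(p)\). There are \(H(n)\) standard monomials with \(|p|=n\)
and \(H(n-1)\) with \(\ell(p)=n\). Therefore
\begin{equation}\label{eq:difference}
 H(n)-H(n-1)=\#\{\text{births}\}-\#\{\text{fronts}\}.
\end{equation}
With the smallest generator in place of \(z\), this is the comparison used in
\cite{PT,DDM}.

A front is not divisible by \(z\), and each of its divisors of length \(n\)
is a birth. If \(\ell(p')\ge n\), then no proper multiple of \(p'\) is a
front. In particular no front divides another. We say that
\(w^\rho x^Xy^Y\) lies in \emph{layer} \(\rho\), \emph{column} \(X\) and
\emph{row} \(Y\). Within a layer, each row and each column contains at most
one front.

For each front \(p=w^\rho x^Xy^Y\), fix a monomial \(c\) of the same weight
that has length \(n\) and is divisible by \(z\). Call it the \emph{companion}
of \(p\). Writing \(c=p\,\xi^i\eta^j\nu^k\), its exponents satisfy
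\begin{equation}\label{eq:exponents}
 c_w=\rho+ai+bj-k,\qquad c_x=X-Ai+j-(A-1)k,\qquad c_z=i+Ck\ge1 .
\end{equation}
The monomial \(c/z\) is a longest factorization. By \eqref{eq:rels} and
\eqref{eq:hard} it is divisible by neither \(w^{a+b+1}\) nor \(w^az\), so
\begin{equation}\label{eq:companion}
 c_w\le a+b,\qquad\text{and}\qquad c_w<a\ \text{ if }c_z\ge2 .
\end{equation}
If \(X\ge A\), then \(p\xi\) is a monomial divisible by \(z\). This gives
\begin{equation}\label{eq:wide}
 |p|\le n+A-a-1\quad\text{and}\quad Y+\rho\le n-a-1\qquad(X\ge A).
\end{equation}

\begin{lemma}\label{lem:narrow}
If a front has \(X<A\), then either \(i\le0<k\), or \(p=x^{A-1}y^Y\) and
\(c=p\xi\eta\).
\end{lemma}
\begin{proof}
If \(i\le0\), then \(c_z\ge1\) forces \(k\ge1\). Suppose \(i\ge1\). From
\(c_x\ge0\) we have \(j\ge Ai+(A-1)k-X\). If \(k\ge1\), then \(j>k\), so
\(c_w>a\) and \(c_z\ge2\), contrary to \eqref{eq:companion}. If \(k\le0\),
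then \(i\ge1-Ck\), so \(j\ge A-X\ge1\). Now \(c_w\le a+b\) forces
\(\rho=k=0\) and \(i=j=1\), and hence \(X=A-1\).
\end{proof}

We call a front of the second kind \emph{exceptional}. There is at most one.
Put \(\mu=\min(a,b)\).

\begin{lemma}\label{lem:layers}
Layer \(\rho\) contains at least as many births as fronts if \(\rho\ge1\), or
if \(\rho=0\) and \(n<C+\mu-1\).
\end{lemma}
\begin{proof}
We assign to the fronts distinct divisors of length \(n\) in the same layer.
To a front with \(X\ge A\) assign \(w^\rho x^{n-\rho-Y}y^Y\). By
\eqref{eq:wide} this lies in a column beyond \(a\). To a non-exceptional
front with \(X<A\) assign \(w^\rho x^Xy^{n-\rho-X}\). Each rule is injective.
We must check that the second is defined and that the images are disjoint.

Let \(\rho\ge1\). A standard monomial is not divisible by
\(wx^{A-1}y^{B-1}\), so the first rule produces only rows below \(B-1\).
Since \(w\) has the largest weight and \(|c|=n\), we have \(\rho\le n\). This
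settles the case \(X=0\). If \(1\le X<A\), then \(\rho<b\), because \(w^bx\)
is not standard. With \(i\le0<k\), the inequality \(c_w\ge0\) now gives
\(j\ge0\). By \eqref{eq:exponents},
\[
 n\ge c_w+c_x+c_z=\rho+X-(A-a-1)i+(b+1)j+(C-A)k\ge\rho+X+B .
\]
So the second rule produces a row numbered at least \(B\).

Let \(\rho=0\) and \(n<C+\mu-1\). A non-exceptional front with \(X<A\) has
\(j\ge1\), again because \(c_w\ge0\). If \(i=0\), then
\(n\ge c_w+c_z\ge b+C-1\), which is false. So \(i\le-1\) and
\[
 n\ge c_x+c_z=X-(A-1)i+j+(C-A+1)k\ge X+C+1 .
\]
Hence \(X<n\) and \(X<a\). Column \(a\) is still unused. An exceptional front
has \(Y\ge B\) and \(n=Y-B+a+b+1\), so we can assign to it the divisor
\(x^ay^{n-a}\).
\end{proof}

\section{The lowest layer}\label{sec:plane}
Let \(I^*\subset\Q[w,x,y,z]\) be the ideal of the tangent cone, generated by
the forms of lowest degree of the elements of the defining ideal. The
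remaining values of \(n\) are separated by the condition
\begin{equation}\label{eq:star}
 \text{\(w\) divides every form of degree at most \(n\) in \(I^*\).}
\end{equation}

\begin{lemma}\label{lem:line}
If \(n\ge C+\mu-1\) and \eqref{eq:star} fails, then \(H(n)\ge H(n-1)\).
\end{lemma}
\begin{proof}
Choose a form \(G\in I^*\) of degree at most \(n\) that is not divisible by
\(w\). Reduce modulo two general linear forms \(l_1,l_2\). In the resulting
polynomial ring in two variables, \(w,x,y,z\) are pairwise independent and
\(w\) does not divide \(G\). Two coprime binary forms of degrees \(d,d'\)
generate all forms of degree at least \(d+d'-1\).

The ideal \(I^*\) contains \(w^az\), \(w^bx\) and \(wx^{A-1}y^{B-1}\). The
first two generate every multiple of \(w^\mu\) of degree greater than
\(\max(a,b)\). Since \(n\ge A+B+\mu-1\), the three together generate every
multiple of \(w\) of degree \(n\). Adding \(G\) gives all forms of degree
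\(n\). By Nakayama's lemma, \(\mathfrak m^{n+1}=(l_1,l_2)\mathfrak m^n\).
Multiplication by \(l_2\) therefore maps
\(\mathfrak m^n/l_1\mathfrak m^{n-1}\) onto
\(\mathfrak m^{n+1}/l_1\mathfrak m^n\). With \(e_0=\dim_\Q\Q[[S]]/(l_1)\),
these spaces have dimensions \(e_0-H(n-1)\) and \(e_0-H(n)\).
\end{proof}

\begin{lemma}\label{lem:plane}
If \(n\ge C+\mu-1\) and \eqref{eq:star} holds, then layer \(0\) contains
\(n+1\) births and at most \(n+1\) fronts.
\end{lemma}
\begin{proof}
By \eqref{eq:star}, a monomial in \(x,y,z\) of length at most \(n\) is the
only longest factorization of its weight. It is also the only factorization
of that weight not involving \(w\). So all \(n+1\) monomials of length \(n\)
in \(x,y\) are births. Since \(\xi^b\eta^{-a}=y^{aB}z^b/x^{bA+a}\), we also get
\begin{equation}\label{eq:small}
 n<bA+a .
\end{equation}
For the rest of the proof, fronts are those in layer \(0\). Consider the
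Laurent monomials
\[
 \xi^{-i}\eta^j\nu=\frac{w^hx^rz^{C-i}}{y^R},\qquad
 h=bj-ai-1,\quad r=A(i-1)+j+1,\quad R=Bj+B-1 .
\]
Let \(\Y\) be the set of those with \(0\le i\le b\), \(h\ge0\) and
\(h+\max(r,0)+C-i\le n\). They all have \(j\ge1\).

Let \(p=x^Xy^Y\) be a front with companion \(c\). Divide \(c\) by the
nonnegative power of \(\nu\) that brings the exponent of \(z\) into
\([1,C]\). The result is a monomial
\(\bar c=p\,\xi^{i_0}\eta^{j_0}\nu^{k_0}\) of length at most \(n\). We claim
that
\begin{equation}\label{eq:inY}
 \bar c/p\in\Y\qquad\text{whenever }k_0\ge1 .
\end{equation}
Indeed, \(-i_0\ge C(k_0-1)\ge0\). If \(k_0\ge2\) or \(-i_0>b\), then
\(-i_0\ge b+k_0\), and \(\bar c_w\ge0\) gives \(j_0>a\). This makes
\(\bar c_x>bA+a\), contrary to \eqref{eq:small}. So \(k_0=1\) and
\(0\le-i_0\le b\). The other two conditions hold because the numerator of
\(\bar c/p\) divides \(\bar c\) and \(p\) does not involve \(w\).

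If \(\Y\) is empty, Lemma~\ref{lem:narrow} and \eqref{eq:inY} show that only
an exceptional front can have \(X<A\). By \eqref{eq:wide} there are at most
\(n-a\) others, and we are done. Otherwise choose
\(\delta=\xi^{-i}\eta^j\nu\in\Y\) with \(h\) least, and subject to this with
\(R\) least. From now on \(i,j,h,r,R\) refer to \(\delta\). We have \(h<b\),
since otherwise we could lower \(j\). Put
\[
 J=C-i\ge A+2,\qquad L=h+r+J .
\]

A front \(p=x^Xy^Y\) with \(Y\ge R\) has \(X\le n-L\). If \(X+r\ge0\), this
follows from \(|p\delta|\le n\). If \(X+r<0\), it follows from \(h+J\le n\).
So at most \(n-L+1\) fronts lie in rows \(R\) and above. We may assume that
more than \(L\) lie in the rows below \(R\). Let \(p=x^Xy^Y\) be the one among
these with \(Y\) largest. Then \(L\le Y<R\), and the others lie in columns
beyond \(X\). Moreover
\begin{equation}\label{eq:Xr}
 X+r\le n,\qquad\text{and}\qquad X+r<n-a\ \text{ if }X\ge A .
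\end{equation}
For \(X<A\), use \(X<J\) and \(J+r\le n\). For \(X\ge A\), the bound
\eqref{eq:wide} and \(Y\ge L\) give \(X+r\le n+A-a-1-J\). Let \(c\) and
\(\bar c=p\,\xi^{i_0}\eta^{j_0}\nu^{k_0}\) belong to this front. There are
three cases.

\smallskip
\noindent\textit{The case \(\bar c_w\le h\).}
If \(k_0\ge1\), then \(\bar c/p\) is a member of \(\Y\) whose denominator
contains at most \(Y<R\) copies of \(y\). This contradicts the choice of
\(\delta\). So \(k_0\le0\) and \(i_0\ge1-Ck_0\). As \(\bar c_w<b\), we have
\(j_0\le0\). Then \(\bar c_x\ge0\) gives \(X\ge A(i_0+k_0)\ge A\). By
\eqref{eq:Xr} and \eqref{eq:small},
\[
 A(i_0+k_0+i-1)<X+r<bA .
\]
If \(k_0<0\), then \(i_0+k_0\ge C>b\), which is impossible. Hence \(k_0=0\)
and \(i+i_0\le b\).

Put \(s=-Bj_0\ge0\), so that \(\bar c_y=Y+s\). We have \(\bar c_w\ge1\), since
otherwise \(\bar c\) and \(p\) would be two factorizations without \(w\). The
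Laurent monomial \(\delta p/\bar c=\xi^{-(i+i_0)}\eta^{j-j_0}\nu\) has
denominator \(y^{R+s}\), and its exponent of \(w\) lies in \([0,h-1]\). It is
not in \(\Y\), so its numerator has length greater than \(n\). That numerator
is divisible by \(z\). Thus \(\ell(y^{R+s})>n\), and no front lies in row
\(R+s\) or above. Every front therefore lies in one of the rows
\(0,\ldots,Y\) or \(R,\ldots,R+s-1\). Their number is at most
\(Y+s+1=\bar c_y+1\le n+1\).

\smallskip
\noindent\textit{The case \(c_w\le h<\bar c_w\).}
Each division by \(\nu\) raises the exponent of \(w\) by one. So on the way
from \(c\) to \(\bar c\) we meet a monomial \(c'\) with \(c'_w=h\) and
\(c'_z>C\). Then \(c'y^{R-Y}/(w^hz^J)\) is a monomial in \(x,y,z\) that is
divisible by \(z\). Since \(c'\) and \(p\delta\) have equal weight, this
monomial has the weight of \(x^{X+r}\). In particular \(X+r>0\), and
\(X+r\le n\) by \eqref{eq:Xr}. This contradicts \eqref{eq:star}.

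\smallskip
\noindent\textit{The case \(c_w>h\).}
We shall find a monomial \(p'=x^{X'}y^{Y'}\) with
\begin{equation}\label{eq:target}
 X'\ge X,\qquad |p'|\le X+L-1,\qquad \ell(p')\ge n .
\end{equation}
Of the fronts below row \(R\), at most \(Y'+1\) then lie in rows up to
\(Y'\). The others are not multiples of \(p'\), so they lie in the columns
\(X,\ldots,X'-1\). The total is at most \(L\), contrary to our assumption.

Put \(\sigma=i-h-1\) and
\[
 p^*=x^{X+r+A-1}y^{B-2},\qquad c^*=c\,y^{R-1-Y}z^i/w^{h+1}.
\]
These are monomials, as \(r+A-1=Ai+j>0\). They have equal weight, because
\(c^*/p^*=(c/p)(\nu/\delta)\). The second is divisible by \(z\), and
\[
 |p^*|=X+L-1+\sigma-g,\qquad |c^*|\ge n+\sigma .
\]
If \(\sigma\le g\), then \(p'=p^*x^{\max(-\sigma,0)}\) satisfies
\eqref{eq:target}.

Suppose \(\sigma>g\), so that \(i\ge3\). Since \(\sigma-g<i\le b\le B-2\),
every monomial \(u\) of length \(\sigma-g\) in \(x,y\) divides \(p^*/x^X\).
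Hence \(p'=p^*/u\) satisfies the first two conditions in \eqref{eq:target}.
If \(c^*_z>C\), take \(u=y^{\sigma-g}\). Then \(c^*/(\nu u)\) is a monomial of
length at least \(n\) divisible by \(z\), and the third condition holds. If
\(c^*_z\le C\), then \(c_w+c_z\le C+a\) by \eqref{eq:companion}. Using
\(n\ge r+J\) and \(A\ge a+2\ge3\), we obtain
\[
 c_x+c_y\ge r-i-a\ge A(i-1)+2-i-a\ge2i-2\ge\sigma .
\]
So we can choose \(u\) dividing \(c\), and \(c^*/u\) gives the third
condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:hard} fails, apply Theorem~\ref{thm:laplace}. Otherwise fix
\(n\ge1\). For \(n<C+\mu-1\), Lemma~\ref{lem:layers} and
\eqref{eq:difference} give \(H(n)\ge H(n-1)\). For larger \(n\), use
Lemma~\ref{lem:line} if \eqref{eq:star} fails. If it holds,
Lemmas~\ref{lem:layers} and \ref{lem:plane} together show that every layer
contains at least as many births as fronts.
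\end{proof}

To see the two summands in Theorem~\ref{thm:laplace}, give \(w,x,y,z\) the
weights \(7,8,11,17\). Then \((a,b,A,B,C)=(1,2,3,2,2)\), and the shorter
sides \(yz,wz,y^2,z^2\) generate an ideal of height two. The tangent cone is
not Cohen--Macaulay, since \(7+17=3\cdot8\). The elements of order two are
\(14,15,16,18,19\), and those of order three are \(21,\ldots,27\). Summing
over the chains in \(\Neg\) gives \(K_M(q)=1-5q^2+5q^3-q^5\), so the tree
polynomial is \(1+3q+q^2\). Accordingly
\[
 h_S(q)=(1+3q+q^2)+2q^3 ,
\]
with the last term supplied by the kernel \(N\). The weights
\(73,35,27,32\) give \((a,b,A,B,C)=(1,1,3,4,7)\), so the case
\eqref{eq:hard} also occurs.

\section{Other semigroups and more generators}\label{sec:further}
\begin{corollary}\label{cor:two}
A Laplacian numerical semigroup with at most two long indices has a
non-decreasing Hilbert function, whatever its embedding dimension.
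\end{corollary}
\begin{proof}
The monomials \(m_i\) include powers of \(e-2\) distinct variables.
\end{proof}

\begin{corollary}\label{cor:four}
Let \(S\) be Laplacian with four minimal generators, of which \(n_l\) is the
largest. If some \(i\ne l\) has \(a_{il}=0\) or is not long, then \(H\) is
non-decreasing.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:laplace} applies unless some \(x_j\) divides every \(m_i\).
In that case each \(i\ne j\) is long and has \(a_{ij}>0\). Since \(l\) is not
long, \(j=l\).
\end{proof}

For example, suppose that the defining ideal is generated by the
\(2\times2\) minors of
\[
 \begin{pmatrix}
 x_1^{p_1}&x_2^{p_2}&x_3^{p_3}&x_4^{p_4}\\
 x_2^{r_2}&x_3^{r_3}&x_4^{r_4}&x_1^{r_1}
 \end{pmatrix}.
\]
The cyclically adjacent minors have exponent vectors
\(v_i=(p_i+r_i)\varepsilon_i-p_{i-1}\varepsilon_{i-1}-r_{i+1}\varepsilon_{i+1}\).
These generate \(\Lambda\), and for each \(j\) only two of the \(a_{ij}\) are
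nonzero. So \(H\) is non-decreasing for all exponents. The same reasoning
applies to Bresinsky's presentation of a symmetric semigroup with four
generators that is not a complete intersection \cite{Bresinsky},
\cite[Theorem~3]{BFS}. Four of its relations have the form
\eqref{eq:laplace}, again with two nonzero \(a_{ij}\) for each \(j\), and the
fifth has exponent vector \(\pm(v_1+v_3)\). Earlier results on that family
appear in \cite{AM,AKN}.

When one variable divides all four shorter sides, \(M\) has dimension three
and Lemma~\ref{lem:cover} is unavailable. The count in
Sections~\ref{sec:fronts} and \ref{sec:plane} replaces it for
\eqref{eq:rels}, but it relies on the exponents equal to one in that
presentation. We have not been able to remove this restriction.

\smallskip
\noindent\textit{Question.}
Is \(H\) non-decreasing for a Laplacian semigroup with four minimal
generators in which every \(i\ne l\) is long and has \(a_{il}>0\)? By
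Corollary~\ref{cor:four}, this is the only case left among such Laplacian
semigroups.

\section*{Use of AI}
The proofs and the text were produced by an AI model. No computer algebra
system or proof assistant was used to check them.

\end{document}
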